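# ROTATION POSTPONES BREAKDOWN: THE SHARP LIFE SPAN UNDER WEAK PRESSURE

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction and statement of main results
2. Filtered flow map
3. Long-time regularity
4. Plane waves on an elliptical flow
5. Finite-time breakdown
6. Sub-critical data which break down

ABSTRACT. Liu and Tadmor found the critical threshold below which two-dimensional pressureless rotating flow is globally smooth and time periodic. We determine how long this threshold protects the flow once pressure is restored. Let $\delta\ll1$ be the strength of pressure relative to rotation, and let the spectrum of the data decay like $e^{-\psi(|\xi|)}$. We prove that all uniformly sub-critical data remain smooth and nearly periodic up to time $c\,\psi(\delta^{-1/2})$. For analytic and Gevrey data this turns the logarithmic life span of Cheng and Tadmor into an algebraic one.

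We also prove that the bound is optimal in each of these regularity classes. At fixed Rossby number there is a single sub-critical configuration which breaks down by time $C\psi(\delta^{-1/2})$ for every small $\delta>0$.

## 1. Introduction and statement of main results

Nonlinear convection steepens gradients, while the Coriolis force returns each particle to its starting point. The simplest setting for this competition is the two-dimensional pressureless model

$$U_t+U\cdot\nabla U=2kJU,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{1.1}$$

Let $\omega_0=\partial_2U_{0,1}-\partial_1U_{0,2}$, and let $\Gamma_0$ be the squared difference of the eigenvalues of $\nabla U_0$. Liu and Tadmor [14, Theorem 1.1] showed that global regularity for (1.1) is decided by the threshold

$$i_0:=4k(k-\omega_0)-\Gamma_0=4\det(\nabla U_0-kJ)-(\nabla\cdot U_0)^2>0.\tag{1.2}$$

The sub-critical solutions are $\pi/k$-periodic in time. The effect of the forces omitted from (1.1), pressure among them, was left open in [14]. We study the full barotropic system

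$$\rho_t+\nabla\cdot(\rho U)=0,\qquad U_t+U\cdot\nabla U+\varepsilon^2\rho^{-1}\nabla p(\rho)=2kJU.\tag{1.3}$$

Here $\varepsilon>0$ is the inverse Froude (or Mach) number, and $p$ is real analytic on $(0,\infty)$ with $p'>0$ and $p'(1)=1$. Rotating shallow water corresponds to $p=\rho^2/2$. The relative strength of pressure is

$$\delta:=\varepsilon^2/k .$$

The life span $T^*$ is the supremum of those $T$ for which (1.3) has a $C^1$ solution on $[0,T]\times\mathbb R^2$ with $\rho^{\pm1},\nabla\rho,\nabla U$ bounded.

The size of $T^*$ turns out to depend on the smoothness of the data. Call $\psi:[0,\infty)\to(0,\infty)$ a *weight* if

$$\psi\text{ is nondecreasing},\qquad \psi(\xi)/\xi\text{ is nonincreasing},\qquad \liminf_{\xi\to\infty}\frac{\psi(\xi)}{\log \xi}>3.\tag{1.4}$$

Weights are subadditive. Let $S_j$ be the Littlewood–Paley cutoff whose symbol is $1$ for $|\xi|\le2^j$ and $0$ for $|\xi|\ge 2^{j+1}$. Put $\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$, and

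$$\|f\|_\psi:=\sup_{j\ge0}e^{\psi(2^j)}\|\Delta_jf\|_\infty .$$

The weight $s\log(e+\xi)$, $s>3$, gives the Hölder–Zygmund class $C^s_*$. Multiples of $(1+\xi)^{1/s}$ give the Gevrey classes for $s>1$ and the analytic class for $s=1$.

**Theorem 1.1** (Persistence of the critical threshold). *Given a weight $\psi$ and $M\geq1$, there are $c,\delta_0>0$ with the following property. Let $k\ge1$ and $\delta\le\delta_0$, and assume*

$$\|\nabla U_0\|_\psi+(1+\varepsilon)\|\rho_0-1\|_\psi\le M,\qquad \rho_0\ge 1/M,\qquad i_0\ge k^2/M.\tag{1.5}$$

*If $\varepsilon>1$, assume also that the data are $2\pi$-periodic. Then*

$$T^*> c\,\psi(\delta^{-1/2}).$$

*Up to time $c\,\psi(\delta^{-1/2})$, the quantities $\rho,U,\nabla U$ differ from their $\pi/k$-periodic pressureless counterparts by $o(1)$ as $\delta\to0$, uniformly in $(t,x)$.*

**Theorem 1.2** (Optimality). *Let $k=1$, so that $\delta^{-1/2}=1/\varepsilon$, and assume genuine nonlinearity, $p''(1)\ne-2$. For every weight $\psi$ there is a velocity field $U_0$, independent of $\varepsilon$, which satisfies (1.5) with $\rho_0\equiv1$ and some $M$, and for which*

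$$T^*\le C\,\psi(1/\varepsilon)\qquad\text{for all sufficiently small }\varepsilon>0 .$$

*If $\psi(\xi)=O(\xi^a)$ for some $a<1$, then $U_0$ can be taken compactly supported, or periodic.*

We comment on these statements.

1. At fixed Rossby number, the life span guaranteed by the threshold (1.2) has exactly the following order.

| data $(\rho_0,\nabla U_0)$ | life span |
|---|---|
| $C^s_*$, $s>3$ | $\log(1/\varepsilon)$ |
| Gevrey of order $s$ | $\varepsilon^{-1/s}$ |
| analytic | $\varepsilon^{-1}$ |

In particular, an arbitrarily weak pressure can destroy the global regularity of [14]. Breakdown can occur long before the time $\varepsilon^{-2}$ suggested by formal averaging over the inertial period.

2. The closest earlier result is due to Cheng and Tadmor [4]. They proved $T^*\gtrsim\log(1/\delta)$ for periodic $H^s$ data, $s>5$, with $\varepsilon\ge1$. In that regime $\delta\to0$ forces $k\to\infty$. Since $H^s(\mathbb T^2)\subset C_*^{s-1}$, Theorem 1.1 contains their life span for barotropic flow. It improves that life span for smoother data, and it includes fixed $k$, where (1.2) is a real restriction.

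3. The mechanism behind Theorem 1.2 is parametric amplification of sound at wavelength comparable to $\varepsilon$. On a strongly elliptical sub-critical flow, the leading edge of such a wave is multiplied by nearly $-\sqrt2$ in each inertial period. A seed of size $e^{-C\psi(1/\varepsilon)}$ therefore breaks after $O(\psi(1/\varepsilon))$ periods.

4. Theorem 1.2 concerns one datum in each class, at fixed Rossby number. We do not claim that all sub-critical data break down, nor that Theorem 1.1 is optimal when also $k\to\infty$. Our analytic example has bounded gradient but grows linearly at infinity.

Other work on rotating shallow water addresses different regimes. Small solutions with constant potential vorticity are global in two dimensions [5] and in one [3]. Singularity formation was proved under conditions on the gradients of the Riemann invariants in [3], and under moment or radial inflow conditions in [10]. For the pressureless model, see [12] on hodograph solutions and [2] on shock development.

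Our proofs borrow several classical ideas. The lower bound combines approximation by analytic functions with a shrinking radius of analyticity, as in the Cauchy–Kovalevskaya theorem. Plane waves on linear flows are the standard tool for the elliptical instability [1, 6]. The linear amplification in Section 4 is a relative of the over-reflection of sound in shear flow; see [8]. A Lagrangian Klein–Gordon reduction for one-dimensional rotating flow appears in [17]. The expansion in powers of an unstable mode follows Grenier [9], and the final step uses Riemann invariants as in Lax [13].

Sections 2–3 prove Theorem 1.1. Sections 4–6, which are independent of them, prove Theorem 1.2.

## 2. Filtered flow map

In Sections 2–3, constants depend only on $p,\psi,M$, and $\delta$ is small. Put $\bar\varepsilon=1+\varepsilon$ and $\psi_\delta=\psi(\delta^{-1/2})$. Then $\bar\varepsilon\le2k$ and $\sqrt\delta\,\psi_\delta\le\psi(1)$. Let $S=S_{j_0}$, where $2^{j_0}\le\delta^{-1/2}<2^{j_0+1}$. We use the norms

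$$|f|_r=\sum_\gamma\frac{r^{|\gamma|}}{\gamma!}\|\partial^\gamma f\|_\infty,\qquad \|f\|_r=\sum_{|\gamma|\le2}|\partial^\gamma f|_r,\qquad [f]_l=\sum_{|\gamma|\le l}\delta^{|\gamma|/2}\|\partial^\gamma f\|_\infty .$$

They have the following standard properties.

(a) The first two are algebra norms up to a constant, and $\partial_r\|f\|_r=\|\nabla f\|_r$.

(b) Let $f$ take values in a compact set on which $\Phi$ is real analytic, and let $\|f\|_r\le C_0$. If $r$ is small in terms of these data, then $\|\Phi(f)\|_r\le C$. Indeed, $|\Phi(f)|_r$ is majorized by a geometric series in $|f|_r-|f|_0\le rC_0$, and the chain rule gives the rest.

(c) $S$ is bounded in these norms, and $|\nabla Sf|_r\le C\delta^{-1/2}|f|_r$. Bernstein's inequality gives $\|\Delta_jf\|_\infty\le C(Cl2^{-j}/r)^l|f|_r$ for $j\geq1$. Optimizing in $l$, we obtain for $r\ge\sqrt\delta$

$$[f]_l\le C_l|f|_r,\qquad [(1-S)f]_l\le C_le^{-cr/\sqrt\delta}|f|_r.\tag{2.1}$$

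**Lemma 2.1** [Splitting the data]. *Let $D=(\bar\varepsilon(\rho_0-1),\nabla U_0)$ and $r_0=\kappa\sqrt\delta\,\psi_\delta$. For small $\kappa>0$, with $C$ independent of $\kappa$,*

$$\|SD\|_{r_0}+\|\nabla SD\|_{r_0}\le C,\qquad [(1-S)D]_3+[(1-S)U_0]_3\le C\delta e^{-4\kappa\psi_\delta}.$$

*Proof.* By (1.4), $\sum_j2^{3j}e^{-(1-4\kappa)\psi(2^j)}\le C$ for small $\kappa$. For $j\le j_0$ we have $r_02^j\le\kappa\psi(2^j)$, and so

$$|\Delta_jD|_{r_0}\le e^{4r_02^j}\|\Delta_jD\|_\infty\le Ce^{-(1-4\kappa)\psi(2^j)}.$$

This gives the first bound. The second quantity is at most $C\delta^{3/2}\sum_{j>j_0}2^{3j}e^{-\psi(2^j)}$. □

Let $h'=p'/\rho$. We write (1.3) in Lagrangian form and filter both the data and the pressure force:

$$X_t=V,\qquad V_t=2kJV+kg,\qquad X(0)=\alpha,\quad V(0)=SU_0,\tag{2.2}$$

$$g=\delta S\mathcal P,\qquad \mathcal P=-F^{-\top}\nabla h(\tilde\rho),\qquad F=\nabla_\alpha X,\qquad \tilde\rho=S\rho_0/\det F .$$

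Let $\bar X,\bar V,\bar F$ denote the solution with $g=0$. Then $\bar V=e^{2kJt}SU_0$, and

$$\bar F=I-\tfrac1{2k}J(e^{2kJt}-I)\nabla SU_0=e^{kJt}(\cos kt\,I+\sin kt\,B),\qquad B=k^{-1}\nabla SU_0-J .$$

Thus $\det\bar F$ is a quadratic form in $(\cos kt,\sin kt)$ with bounded coefficients and leading coefficient $1$. Its discriminant is $-i_0/k^2+o(1)$, so $\det\bar F\ge c$. This is where the threshold enters.

**Lemma 2.2** [Slow loss of analyticity]. *For a small fixed $\kappa$ and $r_1=r_0/2$, the solution of (2.2) exists for $t\le c\psi_\delta$. It satisfies $\tilde\rho\ge c$ and*

$$\bar\varepsilon\|(F-I,\tilde\rho-1)\|_{r_1}+\|F^{-1}\|_{r_1}+\|\nabla V\|_{r_1}\le C,\tag{2.3}$$

$$\|X-\bar X\|_{C^1}+\|V-\bar V\|_{C^1}\le C\delta(1+t).\tag{2.4}$$

*Proof.* While $\det F$ is bounded below, (2.2) is a locally Lipschitz ODE for $(X-\bar X,V-\bar V)$ in the space of bounded functions with spectrum in $|\xi|\le2^{j_0+1}$. So a priori bounds suffice. An integration by parts in Duhamel's formula gives

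$$\begin{aligned}V-\bar V&=\tfrac12J\Big(g(t)-e^{2kJt}g(0)-\int_0^te^{2kJ(t-t')}g_t(t')\,dt'\Big),\\ X-\bar X&=-\tfrac1{2k}J(V-\bar V)+\tfrac12J\int_0^tg\,dt' .\end{aligned}\tag{2.5}$$

Set

$$\mathcal G(t,r)=\|\nabla g(0)\|_r+\int_0^t\big(\bar\varepsilon\|\nabla g\|_r+\|\nabla g_t\|_r\big)\,dt' ,\qquad r\le r_0.$$

By (2.5), $\|\nabla(V-\bar V)\|_r+\bar\varepsilon\|F-\bar F\|_r\le C\mathcal G$. The same holds with one more derivative on the left and $\partial_r\mathcal G$ on the right.

Suppose $\mathcal G(t,r)\le c_0$, a small constant. Then $W=(S\rho_0,F)$ stays in a fixed compact subset of $\{\rho>0,\ \det F>0\}$. We have $\mathcal P=\Phi(W)\nabla W$ with $\Phi$ analytic, and $W_t=(0,\nabla V)$. Since $r_0\le\kappa\psi(1)$ is small, properties (a), (b) and Lemma 2.1 give

$$\bar\varepsilon\|\mathcal P\|_r+\|\mathcal P_t\|_r\le C\big(\bar\varepsilon\|\nabla W\|_r+\|\nabla^2V\|_r\big)\le C(1+\partial_r\mathcal G).$$

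By (c),

$$\partial_t\mathcal G\le C_*\sqrt\delta\,(1+\partial_r\mathcal G),\qquad \mathcal G(0,r_0)\le C\sqrt\delta .$$

Along the line $r=r_0-C_*\sqrt\delta\,t$ we therefore have $\mathcal G\le C\sqrt\delta+r_0/2$ and $r\ge r_1$, for $t\le\kappa\psi_\delta/(2C_*)$. This bound is below $c_0$ when $\kappa$ and $\delta$ are small. The bootstrap closes, and (2.3) follows.

In turn, (2.3) yields

$$\bar\varepsilon|\mathcal P|_{r_1}+\bar\varepsilon|\nabla\mathcal P|_{r_1}+|\mathcal P_t|_{r_1}+|\nabla\mathcal P_t|_{r_1}\le C.\tag{2.6}$$

Inserting this into (2.5) gives (2.4). □

## 3. Long-time regularity

*Proof of Theorem 1.1.* Since $F^{-1}$ is bounded, $X(t,\cdot)$ is a diffeomorphism of the plane by Hadamard's theorem. The force discarded in (2.2) is $kd$, where $d=\delta(1-S)\mathcal P$. By (2.1) and (2.6),

$$\bar\varepsilon[d]_l+\bar\varepsilon[\nabla d]_l+[d_t]_l\le C_l\,\delta e^{-c\psi_\delta}.\tag{3.1}$$

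We balance this force against rotation, in the spirit of [4], by setting $\tilde U=V+\frac12Jd$. At fixed $\alpha$,

$$\tilde U_t-2kJ\tilde U-\varepsilon^2\mathcal P=\tfrac12Jd_t .$$

Let $Q(\rho)=\int_1^\rho\sqrt{p'(s)}\,ds/s$ and $\mathsf a(Q)=\sqrt{p'(\rho)}$. In terms of $Z=(\varepsilon Q,U)$, system (1.3) reads

$$Z_t+\sum_i\big(U_i+\varepsilon\mathsf a(Q)\Sigma_i\big)\partial_{x_i}Z=2k\mathcal JZ,$$

with constant symmetric matrices $\Sigma_i$ and a constant skew matrix $\mathcal J$. Put $\tilde Q=Q(\tilde\rho)$, and regard $\tilde Z=(\varepsilon\tilde Q,\tilde U)$ as a function of $x=X(t,\alpha)$. It solves this system up to the residual

$$\mathcal R=\tfrac12(Jd)\cdot\nabla_x\tilde Z+\tfrac12\big(\varepsilon\mathsf a(\tilde Q)\nabla_x\cdot(Jd),\ Jd_t\big).$$

By (2.3), (3.1) and Lemma 2.1,

$$[\nabla_x\tilde Z]_l\le C_l,\qquad [\mathcal R]_3+[(Z-\tilde Z)(0)]_3\le C\delta e^{-c\psi_\delta}.\tag{3.2}$$

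Write $Z=\tilde Z+\sqrt\delta\,\mathcal W$, where $\mathcal W=(\mathcal W_0,\mathcal W_1,\mathcal W_2)$ is a function of $t$ and $y=\alpha/\sqrt\delta$. Then

$$\mathcal W_t+\sum_jA_j\partial_{y_j}\mathcal W=2k\mathcal J\mathcal W+\mathcal L(t,y,\mathcal W)\mathcal W-\delta^{-1/2}\mathcal R,$$

$$A_j=\sum_i(F^{-1})_{ji}\Big(\mathcal W_i+\frac{(Jd)_i}{2\sqrt\delta}+\sqrt k\,\mathsf a\big(\tilde Q+\mathcal W_0/\sqrt k\big)\Sigma_i\Big).$$

For small $|\mathcal W|$, the matrix $\mathcal L$ is bounded with all its derivatives in $(y,\mathcal W)$, by (3.2). The symmetric matrices $A_j$ are $O(\sqrt k)$. Their derivatives of positive order in $(y,\mathcal W)$ are $O(1)$, because by (2.3) the $y$-derivatives of $F^{-1}$ and $\tilde Q$ are $O(\sqrt\delta/\bar\varepsilon)=O(k^{-1/2})$.

Let $\mathcal N(t)$ be the supremum of the $H^3$ norms of $\mathcal W(t)$ over squares of side $\delta^{-1/2}$. By (3.2), both $\mathcal W(0)$ and $\delta^{-1/2}\mathcal R$ are $O(e^{-c\psi_\delta})$ in this norm.

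The $H^3$ energy estimate involves only derivatives of the $A_j$, and the skew term drops out. For periodic data we apply it on the torus. For $\varepsilon\le1$ we apply it with the weights $\exp(-\sqrt{1+\delta|y-y_0|^2})$, $y_0\in\mathbb R^2$, which add only $O(\sqrt{\delta k})=O(1)$ to the growth rate. In both cases, as long as $\mathcal N$ is small,

$$\mathcal N(t)\le Ce^{Ct}e^{-c\psi_\delta}.$$

A symmetric hyperbolic system in two dimensions has a local solution in uniformly local $H^3$. The solution continues while this norm is bounded and its values stay in a compact part of the state space [11, 15]. Hence $\mathcal W$ exists up to time $c'\psi_\delta$, with $\|\mathcal W\|_{C^1}\le Ce^{-c\psi_\delta/2}$.

The proximity to the pressureless solution follows from this bound, (3.1), Lemma 2.1 and (2.4), since $\delta\psi_\delta\to0$. □

## 4. Plane waves on an elliptical flow

From now on $k=1$ and $\rho_0\equiv1$. Writing the flow map of (1.3) as $e^{Jt}Y(t,\alpha)$ gives

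$$Y_{tt}+Y=-\varepsilon^2\operatorname{cof}(\nabla Y)\,\nabla p(1/\det\nabla Y).\tag{4.1}$$

For $0<\mu<1$ set

$$A=\begin{pmatrix}0&-\mu\\ 1/\mu&0\end{pmatrix},\qquad F_*(t)=\cos t\,I+\sin t\,A .$$

Since $\det F_*=1$, the map $Y=F_*\alpha$ solves (4.1). Its initial velocity $(J+A)x$ is sub-critical, with $i_0=4$. Put

$$N=F_*^{-\top}e_1=(\cos t,\ \mu\sin t),\qquad n=|N|,\qquad \nu=N/n .$$

Given a length $\ell$, let $y=\alpha_1/\ell$ and $K=\varepsilon/\ell$. We seek plane waves $Y=F_*\alpha+\ell K^{-1}\Xi(t,y)$. For these, $\det\nabla Y=1+K^{-1}N\cdot\Xi_y$ and $\operatorname{cof}(\nabla Y)e_1=N$. So (4.1) becomes

$$\Xi_{tt}+\Xi=K^3N\,\partial_y\Pi(K^{-1}N\cdot\Xi_y),\qquad \Pi(w)=p(1)-p\big(1/(1+w)\big).\tag{4.2}$$

Let $\perp$ denote counterclockwise rotation by a right angle. From $N_{tt}=-N$ and $\nu_t=\mu n^{-2}\nu^\perp$ we get

$$(\partial_t^2+1)(u\nu)=(u_{tt}+u-\mu^2n^{-4}u)\,\nu+2\mu n^{-1}(u/n)_t\,\nu^\perp,$$

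$$(\partial_t^2+1)(vN^\perp)=-2\mu n^{-1}v_t\,\nu+n^{-1}(n^2v_t)_t\,\nu^\perp .$$

Therefore the *lift*

$$\Xi=u\nu+vN^\perp,\qquad v_t=-2\mu n^{-3}u,\tag{4.3}$$

solves (4.2) whenever $u_{tt}+(1+3\mu^2n^{-4})u=K^3n\,\partial_y\Pi(nu_y/K)$. The same is true of the linearized equations.

Finally, set $z=n^{1/2}u$ and $\tau=K\int_0^tn\,dt'$. Using $n_{tt}=-n+\mu^2n^{-3}$, we arrive at

$$z_{\tau\tau}-\mathsf c^2(\beta z_y)\,z_{yy}+mz=0,\tag{4.4}$$

where

$$\beta=\frac{n^{1/2}}K,\qquad m=\frac1{K^2n^2}\Big(\frac32+\frac{3n_t^2}{4n^2}+\frac{5\mu^2}{2n^4}\Big),\qquad \mathsf c(w)=\sqrt{\Pi'(w)}=1-bw+O(w^2),$$

and $b=1+p''(1)/2\ne0$. The data $z=v=0$, $z_\tau=g(y)$ at $t=0$ correspond to

$$\rho_0=1,\qquad U_0=(J+A)x+\ell g(x_1/\ell)\,e_1.\tag{4.5}$$

We work in the regime

$$K_0\le K\le2K_0,\qquad \mu^2=K_0^{-1}(\log K_0)^{-1/2},\qquad K_0\text{ large}.\tag{4.6}$$

Limits and $o(1)$ refer to $K_0\to\infty$. In Sections 4–5, constants are independent of $K_0$ unless we say otherwise. We have $0<m\le5K^{-2}n^{-4}$ and $\beta\,d\tau=n^{3/2}dt$. Over one period $0\le t\le\pi$,

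$$\int m\,d\tau\le\frac C{K\mu^2}=o(\log K),\qquad \int_{|t-\pi/2|\ge h}m\,d\tau\le\frac C{Kh^2},\qquad \int|\beta_\tau|\,d\tau\le\frac2K.\tag{4.7}$$

Let $\theta=y-\tau$ and $r_\pm=\frac12(z_\tau\mp z_y)$. For the linear equation $z_{\tau\tau}-z_{yy}+mz=0$, the modes $r_\pm=\hat r_\pm e^{-\sigma\theta}$ obey

$$\frac{d\hat r_+}{d\tau}=-\frac m{2\sigma}(\hat r_+-\hat r_-),\qquad \frac{d\hat r_-}{d\tau}=-2\sigma\hat r_--\frac m{2\sigma}(\hat r_+-\hat r_-).\tag{4.8}$$

Let $\mathcal M_\sigma(h)$ be the propagator of (4.8) from $t=\frac\pi2-h$ to $t=\frac\pi2+h$.

**Lemma 4.1** [Amplification]. *Let $\operatorname{Re}\sigma\ge\frac12$ and $K^{-1/4}\le h\le\frac\pi2$. The following hold, with $C$ independent of $\sigma$ and $h$.*

*(i) $|\mathcal M_\sigma(h)|\le C$, and the second row of $\mathcal M_\sigma(h)$ is bounded by $C/K$.*

*(ii) Suppose that $t'=0$ and $|\hat r(0)|\le1$, or that $t'\in[0,\pi]$ and $\hat r(t')=(1,1)$. Then $|\hat r_+-\hat r_-|\le C$ on $[t',\pi]$, and $|\hat r(\pi)|\le C$.*

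*(iii) For fixed $\sigma$, $\mathcal M_\sigma(h)\to\operatorname{diag}(-\sqrt2,0)$.*

*Proof.* On any interval, the forward propagator has norm at most

$$\exp\Big(C|\sigma|^{-1}\int m\,d\tau\Big).\tag{4.9}$$

Put $d=(K|\sigma|)^{-1/2}$. By (4.7), the quantity (4.9) is bounded outside the layer $|t-\frac\pi2|\le d$. If $\mu\ge d$, it is bounded on the whole period. So let $\mu<d$.

In the layer write $t=\frac\pi2+d\varsigma$, and measure $\tau$ from $t=\frac\pi2$, so that $|\sigma\tau|\le C$. Suppressing the factor $e^{-\sigma y}$, we have

$$\hat r_\pm=\tfrac12(z_\tau\pm\sigma z)e^{-\sigma\tau},\qquad z=n^{1/2}u.$$

Lift $u$ by (4.3), with $v=0$ at the starting time. The lift satisfies

$$\Xi_{\varsigma\varsigma}+d^2\Xi=\frac{\sigma^2}{|\sigma|^2}\,\frac Nd\Big(\frac Nd\cdot\Xi\Big),$$

whose coefficients are bounded for $|\varsigma|\le1$.

At $\varsigma=\pm1$ we have $n\asymp d$ and $|\nu_\varsigma|+|n_\varsigma|/n\le C$. Hence $|\hat r|\asymp|\sigma|d^{1/2}(|u|+|u_\varsigma|)$ at these two times. Throughout the layer, $|\hat r_+-\hat r_-|\le C|\sigma|d^{1/2}|\Xi|$. This bounds the passage from $\varsigma=-1$ to $\varsigma=1$.

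If $\hat r(t')=(1,1)$ at a time inside the layer, then $\Xi(t')=0$ and $|\Xi_\varsigma(t')|\le CdKn^{1/2}\le C|\sigma|^{-1}d^{-1/2}$. The same bounds follow. This proves (ii) and the first part of (i).

On $[\frac\pi2+\frac h2,\frac\pi2+h]$ we have $m\le C/K$, the solution is bounded, and $\tau$ increases by at least $cK^{1/2}$. The damping in the second equation of (4.8) gives the rest of (i).

For (iii), write $t=\frac\pi2+K^{-1/2}\varsigma$. Since $K\mu^2\to0$, on bounded sets of $\varsigma$ we have $K^{1/2}N\to(-\varsigma,0)$ and $\tau\to\varsigma|\varsigma|/2$. For $\varsigma\neq0$ we also have $\nu\to-\operatorname{sgn}(\varsigma)e_1$ and $\nu_\varsigma\to0$. So for fixed $L$, the propagator across $|\varsigma|\le L$ converges to the one determined by

$$\Xi_1''=\sigma^2\varsigma^2\,\Xi_1,\qquad z=-\operatorname{sgn}(\varsigma)|\varsigma|^{1/2}\,\Xi_1 .$$

This equation has the entire solution

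$$\Xi_1=|\varsigma|^{1/2}\big(I_{-1/4}(\sigma\varsigma^2/2)+\operatorname{sgn}(\varsigma)\,I_{1/4}(\sigma\varsigma^2/2)\big).$$

Along rays in $\operatorname{Re}\zeta>0$, the modified Bessel functions satisfy [16, §§10.27, 10.40]

$$I_{-1/4}(\zeta)-I_{1/4}(\zeta)\sim\frac{2\sin(\pi/4)\,e^{-\zeta}}{\sqrt{2\pi\zeta}},\qquad I_{-1/4}(\zeta)+I_{1/4}(\zeta)\sim\frac{2e^{\zeta}}{\sqrt{2\pi\zeta}},$$

and these relations may be differentiated. After normalization, the corresponding $\hat r$ therefore tends to $(1,0)$ as $\varsigma\to-\infty$ and to $(-\sqrt2,0)$ as $\varsigma\to+\infty$.

On each of the two outer intervals $|\varsigma|\ge L$, the propagator is $\operatorname{diag}(1,0)+O(L^{-2})+o(1)$, by (4.7) and the damping. Across $|\varsigma|\le L$ it is bounded uniformly in large $L$, by the proof of (i). Letting $K_0\to\infty$ and then $L\to\infty$ proves (iii). □

Write $\mathcal M_j=\mathcal M_j(\frac\pi2)$. By (iii), the larger eigenvalue of $\mathcal M_1$ has the form $-e^{\pi\gamma}$, with

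$$\gamma\to\frac{\log2}{2\pi}.$$

**Lemma 4.2** [A growing front]. *There is a constant $C$ such that, for every $\eta>0$, equation (4.4) with data $z=0$, $z_\tau=2\eta e^{-y}$ has a smooth solution in the region $C\eta e^{\gamma t-\theta}<1$. It has the form*

$$z=\int_\theta^\infty f,\qquad f=\sum_{j\ge1}f_j(t)e^{-j\theta},\qquad |f_j(t)|\le (C\eta e^{\gamma t})^j.$$

*The coefficients of $r_\pm$ obey the same bound with an extra factor $K^{o(1)}$. At the times $t=2\pi,4\pi,\dots$, those of $r_-$ obey it with an extra factor $K^{-1}$, and $f_1=(1+o(1))\eta e^{\gamma t}$.*

*Proof.* Write $\Pi(w)=w+\sum_{l\ge2}\pi_lw^l$ and $f=-z_y=r_+-r_-$. Then (4.4) is the linear equation with source $\partial_y\mathcal Q$, where

$$\mathcal Q=\sum_{l\ge2}\pi_l\beta^{l-1}(-f)^l=\sum_{j\geq2}\mathcal Q_je^{-j\theta}.$$

The $j$th coefficients of $r_\pm$ solve (4.8) with $\sigma=j$ and with the source $-\frac j2\mathcal Q_j$ in both equations. Let $G_j(t,t')$ be the value of $\hat r_+-\hat r_-$ at time $t$ when $\hat r(t')=(1,1)$. Then

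$$f_1=\eta G_1(t,0),\qquad f_j=-\frac j2\int_0^tG_j(t,t')\,\mathcal Q_j\,Kn\,dt'\quad(j\ge2).$$

The spectral projection of $\mathcal M_1$ for its larger eigenvalue tends to $\operatorname{diag}(1,0)$. With Lemma 4.1(ii), this gives the assertions about $f_1$.

For $j\ge2$ and large $K_0$ we have $|\mathcal M_j|\le e^{3j\pi\gamma/4}$. For large $j$ this follows from Lemma 4.1(i). For the finitely many other $j$ it follows from (iii), since $\sqrt2<2^{3/4}$. By (ii),

$$|G_j(t,t')|\le Ce^{3j\gamma(t-t')/4}.$$

The time integral thus gains a factor $4/(j\gamma)$, which cancels the factor $j$. Also $K\beta^{l-1}\le1$. By induction, $|f_j|\le a_j(\eta e^{\gamma t})^j$, where $\mathcal A(\zeta)=\sum a_j\zeta^j$ solves

$$\mathcal A=C\zeta+C\sum_{l\ge2}|\pi_l|\mathcal A^l.$$

The analytic implicit function theorem gives $a_j\le C^j$. The same majorant gives $|\mathcal Q_j|\le K^{-1}(C\eta e^{\gamma t})^j$.

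The bound for $r_\pm$ follows in the same way, using (4.9) on the last incomplete period. During the unit time interval preceding a multiple of $\pi$ we have $m\le CK^{-2}$, and $\tau$ increases by at least $cK$. The damping in (4.8) then gives the improved bound for $r_-$. □

## 5. Finite-time breakdown

**Proposition 5.1** [Breakdown from a small seed]. *There are $K_0,C_1,C_2,\eta_0$ such that the following holds, with $\mu$ given by (4.6). Let $K=\varepsilon/\ell\in[K_0,2K_0]$, $0<\eta\le\eta_0$ and $\Lambda=\log(1/\eta)$. Suppose that in the square $|x_1-a|,|x_2|\le C_1\ell\Lambda$ the data are*

$$\rho_0=1,\qquad U_0=(J+A)x+\ell g\big((x_1-a)/\ell\big)e_1,$$

*where $g\in C^1$ and*

$$|g(y)-2\eta e^{-y}|\le\eta^{C_2}\qquad\text{for }0\le y\le C_1\Lambda .$$

*Then $T^*\le10\Lambda$.*

The plane wave reduction is invariant under translation of $y$, so we take $a=0$. We work in

$$\mathcal D=\{y_-(t)\le y\le C_1\Lambda-v_*t\},\qquad C_1=30v_* .$$

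Here $v_*\ge4K_0$ is chosen below. The left boundary $y_-$ is a right-going characteristic, $dy/d\tau=\mathsf c(\beta z_y)$, initially the one issuing from $y=0$. At each time put

$$\|w\|=\sup_{\mathcal D(t)}e^{\theta/2}|w|,\qquad \|w\|_1=\|w\|+\|w_\tau\|+\|w_y\| .$$

**Lemma 5.2** [Comparison]. *Let $z\in C^2$ solve (4.4) in $\mathcal D$ for $t\in I=[t',t'']$. Let $\bar z$ be a smooth function with residual $\mathcal E$ in (4.4). Assume that $|z_y|,|\bar z_y|,|\bar z_{yy}|,|\bar z_{\tau y}|\le B$, where $1\le B\le K^{1/2}$. Then*

$$\sup_I\|z-\bar z\|_1\le C\exp\Big(C\int_Im\,d\tau+CB|I|\Big)\Big(\|z-\bar z\|_1(t')+\int_I\|\mathcal E\|\,d\tau\Big).$$

*Proof.* Let $H(\tau,q)=\int_0^q\mathsf c(\beta q')\,dq'$ and $R_\pm=\frac12(z_\tau\mp H(\tau,z_y))$. With $H_\tau$ taken at fixed $q$,

$$(\partial_\tau\pm\mathsf c\,\partial_y)R_\pm=-\tfrac12(mz\pm H_\tau).\tag{5.1}$$

The corresponding $\bar R_\pm$ satisfy the same equations with $\frac12\mathcal E$ added. Put $w=z-\bar z$. Then $\sum_\pm|R_\pm-\bar R_\pm|\asymp|w_\tau|+|w_y|$, and

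$$\big|(\partial_\tau\pm\mathsf c\,\partial_y)(R_\pm-\bar R_\pm)\big|\le m|w|+CB(\beta+|\beta_\tau|)|w_y|+|\mathcal E| .$$

Backward characteristics of both families stay in $\mathcal D$, and along each of them $d\theta/d\tau\le CB\beta$.

The lines $y+\tau=\text{const}$ also stay in $\mathcal D$ when traced backward. Along them

$$\frac{d}{d\tau}(e^{\theta/2}w)=-e^{\theta/2}w+e^{\theta/2}(w_\tau-w_y).$$

So $\|w\|$ is bounded by its initial value plus the running supremum of $\|w_\tau\|+\|w_y\|$. Gronwall's inequality for that supremum, together with (4.7), gives the claim. □

*Proof of Proposition 5.1.* We define $v_*$ and $C_2$ below as functions of $K_0$. If the proposition fails, there is a sequence of counterexamples with $K_0\to\infty$, $\eta\le1/K$ and $T^*>10\Lambda$.

*Step 1. Reduction to (4.4).* Consider a $C^2$ solution of (4.4) in $\mathcal D$, with data $(0,g)$, which satisfies

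$$\sup_{\mathcal D}|z_y|\le K^{1/2},\qquad \int\sup_{\mathcal D(t)}|z_y|\,dt\le K^{1/2}.\tag{5.2}$$

By (4.3), the associated plane wave has density near $1$, and $(\nabla Y)^{\pm1}$ is bounded in terms of $K_0$ alone. Choose $v_*=v_*(K_0)\geq4K_0$ larger than its sound speed in the labels $\alpha/\ell$.

The region $\{y\in\mathcal D(t),\ |\alpha_2|/\ell\le C_1\Lambda-v_*t\}$ is then a domain of determinacy. By the local energy inequality for symmetric hyperbolic systems, the given $C^1$ solution of (1.3) agrees there with the plane wave.

In particular, $z_y$ and $z_\tau$ are $C^1$ functions of the density, position and velocity of the particles of the given solution. So $z$ stays $C^2$ up to any time $t\le10\Lambda$ before which (5.2) holds. Local $C^1$ existence for one-dimensional hyperbolic systems [7] then continues $z$ further.

Each estimate below strictly improves the a priori bounds under which it is derived. These are (5.2), the bound $|z_y|\le B$, and a lower bound for $\theta$ on $\mathcal D$. They are therefore justified by continuity.

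*Step 2. The long stage of growth.* Let $\bar z$ be the solution from Lemma 4.2. Fix a small constant $c_2$, and let $t_1$ be the largest multiple of $2\pi$ with $\eta e^{\gamma t_1}\le c_2$. Then $\eta e^{\gamma t_1}\ge c_2/3$ and $t_1\le9.1\Lambda$.

While $\theta\ge-1$ on $\mathcal D$, Lemma 5.2 with $B=K^{1/2}$ gives

$$\|z-\bar z\|_1\le e^{C(K_0)\Lambda}e^{C_1\Lambda/2}\eta^{C_2}\le\eta\qquad\text{on }[0,t_1],$$

if $C_2=C_2(K_0)$ is large. Along $y_-$ we then have $|d\theta/dt|\le C|z_y|\le C\eta e^{\gamma t}$. So $|\theta|\le Cc_2<1$ on $y_-$ up to time $t_1$.

Say that $z$ *has profile* $f$ at a given time if

$$\Big\|z-\int_\theta^\infty f\Big\|+\|z_\tau-f\|+\|z_y+f\|\le K^{-1/4+o(1)} .$$

By Lemma 4.2, at time $t_1$ the solution has profile $\phi_K=\sum f_j(t_1)e^{-j\theta}$. Along a subsequence these coefficients converge. If $c_2$ is small, the first term dominates, and the limit $\phi$ satisfies

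$$\phi'<0<\phi''\quad\text{on }[0,\infty),\qquad \phi'(\infty)=0.$$

*Step 3. Choice of characteristics.* Let $\mathcal B_s$ be the Burgers flow, $(\mathcal B_sf)(\theta+sf(\theta))=f(\theta)$. It satisfies $\mathcal B_s(\lambda f)=\lambda\mathcal B_{\lambda s}f$. Put

$$s_*=b\int_0^\pi|\cos t|^{3/2}dt,\qquad s_{-1}=0,\qquad s_l=s_*\Big(\frac12+\sum_{q=1}^l(-\sqrt2)^q\Big)\quad(l\ge0).$$

The $s_l$ eventually alternate in sign and grow geometrically. So we can fix an index $i$ and a point $\theta_*>2$ such that

$$s^-:=\max_{l<i}|s_l|<\frac1{|\phi'(\theta_*)|}<s_i.\tag{5.3}$$

From time $t_1$ on, we shrink $\mathcal D$ by taking for $y_-$ the characteristic through $\theta_*$.

Modify $\phi$ on $\theta<\theta_*$ so that it is smooth on $\mathbb R$, vanishes for $\theta\le1-L$ with some $L>1$, and satisfies $\sup|\phi'|<1/s^-$. Let $\mathcal X$ be the space of functions which vanish for $\theta\le-L-1$ and satisfy $e^{\theta/2}f\in H^q$ for all $q$, with its natural topology. Cutting off $\phi_K-\phi$ between $\theta=1$ and $\theta=2$, we modify $\phi_K$ outside $\mathcal D$ so that $\phi_K\to\phi$ in $\mathcal X$. The map $(s,f)\mapsto\mathcal B_sf$ is continuous in $\mathcal X$ wherever $\inf(1+sf')>0$.

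*Step 4. Finitely many nonlinear periods.* Call the intervals $|t-t_1-(l-\frac12)\pi|\le K^{-1/4}$, $l\geq1$, *windows*. Let $I_0,I_1,\dots$ be the complementary intervals in $t\ge t_1$. We claim that, for $0\le l\le i$, the following hold at the beginning of $I_l$:

- $z$ has a profile which converges in $\mathcal X$ to $(-\sqrt2)^l\mathcal B_{s_{l-1}}\phi$;
- the right-going characteristic which starts at time $t_1$ from $\theta_0\in[\theta_*,\theta_*+1]$ is at $\theta_0+s_{l-1}\phi(\theta_0)+o(1)$.

The claim holds for $l=0$. Assume it for some $l<i$, with profile $f^0$. For $|s|\le s^-$ the map $\theta\mapsto\theta+s\phi(\theta)$ is increasing and fixes $1-L$. This keeps $\mathcal D$ inside $\theta\ge-L$ in what follows.

On $I_l$, let $f=\mathcal B_{s(t)}f^0$, where $s(t)=b\int n^{3/2}dt'$ is measured from the beginning of $I_l$. By (5.3), $f$ stays bounded in $\mathcal X$. It solves $f_\tau+b\beta ff_\theta=0$. The function $\bar z=\int_\theta^\infty f$ therefore has residual

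$$\mathcal E=2(f_\tau+b\beta ff_\theta)+O(m+\beta^2+|\beta_\tau|)=O(m+\beta^2+|\beta_\tau|)$$

in the norm $\|\cdot\|$. By (4.7), $\int_{I_l}\|\mathcal E\|\,d\tau\le CK^{-1/2}$. Lemma 5.2 with $B=O(1)$ shows that $z$ has profile $f$ throughout $I_l$. The characteristics obey $d\theta/dt=bn^{3/2}f+o(1)$. So at the end of $I_l$, the profile tends to $(-\sqrt2)^l\mathcal B_{s_l}\phi$, and the characteristics are at $\theta_0+s_l\phi(\theta_0)+o(1)$.

On the following window, let $\bar z$ solve the linear equation with $(r_+,r_-)=(f,0)$ at the entrance. We construct it by taking the Fourier transform of $e^{\theta/2}f$, that is, from (4.8) on the line $\operatorname{Re}\sigma=\frac12$. By (4.7) and (4.9), the weighted Sobolev norms of $r_\pm$ are at most $K^{o(1)}$. The residual in (4.4) is then at most $\beta K^{o(1)}$, and its integral over the window is at most $K^{-1/4+o(1)}$. Lemma 5.2 with $B=K^{o(1)}$ gives

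$$\|z-\bar z\|_1\le K^{-1/4+o(1)},$$

and the right-going characteristics move by $o(1)$ in $\theta$.

At the exit, $\|r_-\|\le C/K$ by Lemma 4.1(i). By Lemma 4.1(i), (iii) and dominated convergence, $e^{\theta/2}(r_++\sqrt2f)\to0$ in every $H^q$. Cutting off $r_+$ between $-L-1$ and $-L$ produces the new profile. This proves the claim for $l+1$.

*Step 5. Collision.* Let $f$ be the profile at the beginning of $I_i$, and let $B=\sup|f|+1$. While $|z_y|\le B$ on $I_i$, the boundary $y_-$ moves by $O(1)$ in $\theta$. Lemma 5.2 with $\bar z=0$ then gives $|z|\le C$.

The right sides of (5.1) therefore have integrals $O(K^{-1/2})$, so $R_\pm$ are constant along their characteristics up to $o(1)$. Initially $R_+=f+o(1)$ and $R_-=o(1)$. Since $-z_y=R_+-R_-+O(K^{-1})$, the bound $|z_y|\le B$ persists. The characteristic labelled $\theta_0$ obeys

$$\frac{d\theta}{dt}=bn^{3/2}(-\sqrt2)^i\phi(\theta_0)+o(1).$$

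At the end of $I_i$ it is thus at $\theta_0+s_i\phi(\theta_0)+o(1)$.

By (5.3), $1+s_i\phi'(\theta_*)<0$. Hence the characteristics labelled $\theta_*$ and $\theta_*+h$ have exchanged their order, for a small fixed $h>0$. This happens before time $t_1+(i+1)\pi<10\Lambda$. Both curves stay away from the right boundary of $\mathcal D$, since on them $y\le20K_0\Lambda+C$. But distinct integral curves of the $C^1$ field $\mathsf c(\beta z_y)$ cannot meet. This contradiction proves the proposition. □

## 6. Sub-critical data which break down

We now plant one seed for each dyadic range of $\varepsilon$.

*Proof of Theorem 1.2.* Fix $K_0,\mu,C_1,C_2$ as in Proposition 5.1. For functions whose Fourier transform is a measure, let

$$\|f\|_*=\int(1+|\xi|)\,e^{2\psi(|\xi|)}\,d|\hat f|(\xi).$$

By (1.4), $\|fg\|_*\le C\|f\|_*\|g\|_*$ and $\|\nabla f\|_\psi\le C\|f\|_*$.

*The seeds.* With $C_3=\max(8C_2,28)$, put

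$$\ell_j=2^{-j},\qquad R_j=\psi(2^j),\qquad \Lambda_j=C_3R_j,\qquad \eta_j=e^{-\Lambda_j}.$$

Let $\mathsf G_R$ be the centered Gaussian density of variance $R$. Define the Schwartz functions

$$g_j(y)=2\eta_je^{-y}\big(\mathsf G_{R_j}*\mathbf 1_{[-\Lambda_j/2,\ (C_1+1/2)\Lambda_j]}\big)(y).$$

For large $j$ and $0\le y\le C_1\Lambda_j$,

$$|g_j-2\eta_je^{-y}|\le4\eta_je^{-\Lambda_j^2/(8R_j)}\le\tfrac12\eta_j^{C_2}.\tag{6.1}$$

Moreover,

$$|\hat g_j(\zeta)|\le2e^{-\Lambda_j/2+R_j(1-\zeta^2)/2},\qquad \psi(2^j|\zeta|)\le R_j(1+|\zeta|).$$

Hence $w_j(x)=\ell_jg_j((x_1-a_j)/\ell_j)$ satisfies, for any center $a_j$,

$$\|w_j\|_*\le Ce^{-\Lambda_j/2+5R_j}\le Ce^{-9R_j}.\tag{6.2}$$

Let $\mathcal S_j$ be the square $|x_1-a_j|,|x_2|\le C_1\ell_j\Lambda_j$.

*General weights.* Each $w_j$ decays as $|x_1-a_j|\to\infty$. So we can choose the centers inductively, far enough apart that $|w_l|\le2^{-l-1}\ell_j\eta_j^{C_2}$ on $\mathcal S_j$ for all $l\ne j$. Set

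$$U_0=(J+A)x+\sum_{j\ge j_1}w_j\,e_1 .$$

For large $j_1$, (6.2) shows that $\|\nabla U_0\|_\psi<\infty$ and $i_0\ge2$.

Given a small $\varepsilon$, choose $j\ge j_1$ with $K_0\le2^j\varepsilon\le2K_0$. By (6.1), Proposition 5.1 applies on $\mathcal S_j$. Therefore

$$T^*\le10C_3\,\psi(2K_0/\varepsilon)\le20C_3K_0\,\psi(1/\varepsilon).\tag{6.3}$$

*Compact support.* Suppose now that $\psi(\xi)=O(\xi^a)$ with $a<1$. We use the classical construction of cutoffs by infinite convolution. Define an even probability density $\varphi_j$ on $\mathbb R$ by

$$\hat\varphi_j(\xi)=\prod_{l\ge j}\Big(\frac{\sin(e2^{-l}\xi)}{e2^{-l}\xi}\Big)^{\lceil8R_l\rceil}.$$

Its support has length $O(2^{-(1-a)j})$. For $2^l\le|\xi|<2^{l+1}$ with $l\ge j$, we have $|\hat\varphi_j(\xi)|\le e^{-8R_l}\le e^{-4\psi(|\xi|)}$. So $\Phi_j=\varphi_j\otimes\varphi_j$ satisfies

$$|\hat\Phi_j(\xi)|\le e^{8R_j-4\psi(|\xi|)}\qquad\text{on }\mathbb R^2 .$$

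Convolving $\Phi_j$ with the indicator of a slightly enlarged square gives a cutoff $\chi_j$ equal to $1$ on $\mathcal S_j$. Its support has diameter $O(2^{-(1-a)j})$, and $\|\chi_j\|_*\le Ce^{8R_j}$. By (6.2), $\|\chi_jw_j\|_*\le Ce^{-R_j}$, which is summable. The diameters are summable too. For large $j_1$, the supports with $j\geq j_1$ can therefore be placed disjointly in any given neighborhood of the origin.

It remains to localize the elliptical flow without crossing the threshold. For a field of the form $J(x-\nabla\Psi)$, formula (1.2) gives $i_0=4\det\nabla^2\Psi$. So it suffices to keep $\Psi$ uniformly convex.

Let $\mathsf h$ be convex and Lipschitz, with $\mathsf h(x_1)=\frac12(\mu^{-1}-\mu)x_1^2$ for $|x_1|\le1$. Put

$$\Psi_0=\max\Big\{\frac\mu2|x|^2+\mathsf h(x_1),\ \frac12|x|^2-1\Big\}.$$

Then $\nabla^2\Psi_0\ge\mu I$. The field $J(x-\nabla\Psi_0)$ is bounded, has compact support, and equals $(J+A)x$ near the origin. Replacing $\Psi_0$ by $\lambda^{-2}\Psi_0(\lambda x)$, we may assume that the support lies in the unit disc.

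For one large fixed $l$, let $U_*=\Phi_l*J(x-\nabla\Psi_0)$. This field has compact support, $\|U_*\|_*<\infty$ and $i_0\ge4\mu^2$. It still equals $(J+A)x$ near the origin. We place the seeds there and set

$$U_0=U_*+\sum_{j\ge j_1}\chi_jw_j\,e_1 .$$

For large $j_1$ this field satisfies (1.5), and (6.3) follows as before. Proposition 5.1 uses the data only on $\mathcal S_j$, so (6.3) also holds for the $2\pi$-periodic extension of $U_0$. □
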